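# Sign Tests for Weak Principal Directions in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests of the hypothesis that a given vector is the first principal direction of a $p$-variate elliptical distribution. For fixed $p$, Paindaveine, Remy and Verdebout obtained the limiting experiments of the single-spike model for spatial signs under weak identifiability. We extend their theorem to dimensions that diverge at any rate with the sample size, with no restriction on the size or the direction of the spike. We find the exact boundary between contiguity and singularity, and the limiting experiment throughout the contiguity region. This gives the asymptotic power envelope in closed form. It equals the envelope for fully observed Gaussian data with unspecified scale, so that restricting to signs costs nothing in high dimensions. We then construct a sign test that meets the level constraint for every sample size, dimension and spectrum. In high dimensions, it attains the envelope unless the spike is almost orthogonal to its null value, and it is sharp minimax over a large class of spectra that need not be spiked.

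**Keywords:** High-dimensional statistics; Le Cam's asymptotic theory; power envelope; principal component analysis; sign tests; weak identifiability.

## 1. Introduction

Procedures based on sample covariance matrices are unreliable under heavy tails. A standard remedy replaces the observations $X_1,\dots,X_n\in\mathbb R^p$ by their spatial signs $U_i=X_i/\|X_i\|$. If the $X_i$ are centered elliptical with scatter matrix $V$ and have no atom at the origin, then the $U_i$ follow the angular Gaussian distribution of Tyler (1987), whatever the radial distribution.

This paper concerns the hypothesis $\mathcal H_0$ that a given unit vector $\theta_0$ is the leading eigenvector of $V$. The problem goes back to Anderson (1963), and Hallin, Paindaveine and Verdebout (2010) gave optimal tests for a fixed spectrum. When the ratio of the two largest eigenvalues tends to one, the leading eigenvector is only *weakly identifiable*. Paindaveine, Remy and Verdebout treated this situation for Gaussian data (2020a) and for signs (2020b, hereafter PRV). Theorem 2.1 of PRV identifies four regimes for single-spike spectra. Their test is optimal in three of them, and rate-optimal in the critical one, where the spike is of order $n^{-1/2}$. Paindaveine, Peralvo Maroto and Verdebout (2026) extended the theory to general elliptical densities and to rank tests. In all these works, $p$ is fixed.

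In high dimensions, tests on eigenvectors were proposed by Silin and Fan (2020) and Bao et al. (2022), among others. The work closest to ours is that of Wang, Yang and Han (2026). They give an asymptotically valid sign test for a spike direction when $p/n\to c\in(0,\infty)$, the background is spherical, and there are $o(p)$ spikes of comparable sizes, all of larger order than $n^{-1/4}$. Limiting experiments are known for two neighbouring problems: Gaussian sphericity testing with $p/n\to c$ (Onatski, Moreira and Hallin, 2013) and spherical location (Paindaveine and Verdebout, 2020). To our knowledge, neither the limiting experiments nor the power envelope have been obtained for principal directions with diverging $p$, even for Gaussian data.

We obtain both, for all sequences of dimensions $p\to\infty$, spike sizes and spike directions. The critical spike size turns out to be $\max(p^{1/4}/\sqrt n,\sqrt p/n)$, which is of order $n^{-1/4}$ when $p/n\to c$. We then give a single test that has the right level in finite samples, retains the single-spike optimality of the PRV test for fixed $p$, and is fully optimal at the critical spike size when $p\to\infty$. For this test, we also prove optimality without the single-spike assumption.

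Several ideas are borrowed. The reduction by invariance follows Paindaveine and Verdebout (2020). Likelihood ratios are identified by the second moment method of Janson (1995), which Banerjee and Ma (2018) applied to spiked matrices through signed cycles. The use of conditioning and sub-Gaussian overlaps is as in Perry et al. (2018). Paths appear next to cycles in spin glasses with a weak external field (Dey and Wu, 2023), and the spherical model of Baik et al. (2021) is a close analogue of our likelihood ratio. Our test calibrates a quadratic statistic like that of Chen and Qin (2010) by sign changes, as Wang and Xu (2019) did for means.

Section 2 derives the limiting experiments and the power envelope. Section 3 defines the test, Section 4 studies its power, and Section 5 discusses limitations. The proofs are in the appendix.

## 2. Limits of high-dimensional angular Gaussian experiments

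Throughout, $p=p_n\ge2$, $q=p-1$, $\alpha\in(0,1)$ and $z_\alpha=\Phi^{-1}(1-\alpha)$. We choose coordinates so that $\theta_0$ is the first basis vector. All parameters may depend on $n$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. We write $\mathrm G_V$ for the law of $n$ independent $\mathcal N(0,V)$ vectors and $\mathrm P_V$ for the law of their signs. Since $\mathrm P_V$ does not depend on the scale of $V$, we do not normalize $V$. A *sign test* is a possibly randomized test based on $U_1,\dots,U_n$.

Consider the single-spike matrices
$$
V_0=I_p+h_0\theta_0\theta_0',\qquad V_1(v)=I_p+h\theta\theta',\qquad \theta=\binom{\cos\varphi}{v\sin\varphi},
$$
where $h_0\ge0$, $h>0$, $\varphi\in[0,\pi/2]$ and $v\in\mathcal S^{q-1}$. Let $\mathrm Q_n$ be the average of $\mathrm P_{V_1(v)}$ over uniformly distributed $v$, and let $\Lambda_n=\log(d\mathrm Q_n/d\mathrm P_{V_0})$. Averaging a test over the orthogonal transformations fixing $\theta_0$ preserves its null rejection probability. It also makes the power at every $v$ equal to the power under $\mathrm Q_n$. Hence $\Lambda_n$ governs both invariant and maximin testing.

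Put $a=h\cos^2\varphi$ and $\kappa=h\sin^2\varphi/(1+a)$, so that
$$
V_1(v)=\begin{pmatrix}1+a&\sqrt{(1+a)a\kappa}\,v'\\ \sqrt{(1+a)a\kappa}\,v&I_q+(1+a)\kappa\,vv'\end{pmatrix}.\tag{2.1}
$$
The local parameters are
$$
D_n=\sqrt n\log\frac{1+a}{1+h_0},\qquad B_n=\frac{na\kappa}{\sqrt q},\qquad t_n=\frac{n\kappa^2}{q}.
$$
They measure the change of scatter along $\theta_0$, the regression of the last $q$ coordinates on the first one, and the spike left in the residuals of this regression.

We need the following statistics. With $\tilde U_i=V_0^{-1/2}U_i/\|V_0^{-1/2}U_i\|$, let
$$
\Upsilon_n=\frac1{\sqrt n}\sum_{i=1}^n(p\,\tilde U_i\tilde U_i'-I_p),\qquad A_n=\frac{(\Upsilon_n)_{11}}{\sqrt2}.
$$
Write $U_i=(U_{i1},U_{i\perp}')'$ and set $Y_i=U_{i1}/\|U_{i\perp}\|$ and $S_i=U_{i\perp}/\|U_{i\perp}\|$. Let $Y=(Y_1,\dots,Y_n)'$, and let $S$ be the $n\times q$ matrix with rows $S_i'$. For $u\in\mathbb R^n$ and $x\in\mathbb R^{n\times q}$, define the path and cycle polynomials
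$$
\mathcal P_k(u,x)=\frac1{\sqrt{2n^{k-1}q^k}}\sum u_{i_0}u_{i_k}\prod_{l=1}^kx_{i_{l-1}j_l}x_{i_lj_l}\qquad(k\ge1),
$$
$$
\mathcal C_k(x)=\frac1{\sqrt{2k\,n^kq^k}}\sum\prod_{l=1}^kx_{i_{l-1}j_l}x_{i_lj_l}\qquad(k\ge2).
$$
Both sums are over distinct $j_1,\dots,j_k$. In the first, $i_0,\dots,i_k$ are distinct. In the second, $i_1,\dots,i_k$ are distinct and $i_0=i_k$. Set $\mathcal P_{nk}=\mathcal P_k(Y/\|Y\|,\sqrt q\,S)$ and $\mathcal C_{nk}=\mathcal C_k(\sqrt q\,S)$. Finally, let
$$
\sigma^2(B,t)=\frac{B^2}{2(1-t)}-\frac12\log(1-t)-\frac t2,\tag{2.2}
$$
with $\sigma(B,t)=\infty$ if $t\ge1$ or $B=\infty$.

**Theorem 2.1.** *Assume that $(D_n,B_n,t_n)\to(D,B,t)\in[-\infty,\infty]\times[0,\infty]^2$. All stochastic statements are under $\mathrm P_{V_0}$.*

*(i) If $p$ is fixed and $D,B,t$ are finite, then, uniformly in $v$,*
$$
\log\frac{d\mathrm P_{V_1(v)}}{d\mathrm P_{V_0}}=\frac12\operatorname{tr}(H_v\Upsilon_n)-\frac{p\operatorname{tr}(H_v^2)-(\operatorname{tr}H_v)^2}{4(p+2)}+o_{\mathrm P}(1),
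\quad
H_v=\begin{pmatrix}D&q^{1/4}\sqrt B\,v'\\ q^{1/4}\sqrt B\,v&\sqrt{qt}\,vv'\end{pmatrix}.
$$

*(ii) If $p\to\infty$, $D$ and $B$ are finite, and $t<1$, then any finite subfamily of $A_n,(\mathcal P_{nk})_{k\ge1},(\mathcal C_{nk})_{k\ge2}$ converges in law to independent standard normal variables. With $s^2=D^2/2+\sigma^2(B,t)$ and $0^0=1$, and for every $K_n\to\infty$ slowly enough,*
$$
\Lambda_n=\frac D{\sqrt2}A_n+\frac B{\sqrt2}\sum_{k=1}^{K_n}t^{(k-1)/2}\mathcal P_{nk}+\sum_{k=2}^{K_n}\frac{t^{k/2}}{\sqrt{2k}}\mathcal C_{nk}-\frac{s^2}2+o_{\mathrm P}(1).\tag{2.3}
$$
*Moreover, $\Lambda_n$ converges in law to $\mathcal N(-s^2/2,s^2)$, so that $\mathrm Q_n$ and $\mathrm P_{V_0}$ are mutually contiguous.*

*(iii) In all other cases with $p\to\infty$, the total variation distance between $\mathrm Q_n$ and $\mathrm P_{V_0}$ tends to one.*

Part (i) is the fixed-dimensional result, included for comparison and later use. For $h_0=h$, it gives the four regimes of PRV: $D=t=0$ in their first two regimes, $t>0$ in the critical one, and $H_v=0$ in the last one.

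Parts (ii) and (iii) are new, and they impose no relation between $n$ and $p$. The limit is a Gaussian shift in $\ell^2$ whose mean ranges over a curved three-parameter family. For $t=0$, it reduces to local asymptotic normality with central sequence $(A_n,\mathcal P_{n1})$.

In practice, the spike size is a nuisance parameter. The *power envelope* is
$$
\beta_n=\sup_\phi\ \inf_{v}\ \mathrm E_{\mathrm P_{V_1(v)}}[\phi],
$$
where $\phi$ ranges over the sign tests that have level $\alpha$ under $\mathrm P_{V_0}$ for every $h_0>0$. Define $\beta_n^{\mathrm G}$ in the same way from all tests of $\{\mathrm G_{cV_0}:c,h_0>0\}$ against $\{\mathrm G_{cV_1(v)}:c>0,\ v\in\mathcal S^{q-1}\}$. Clearly, $\beta_n\le\beta_n^{\mathrm G}$.

**Theorem 2.2.** *If $p\to\infty$, then, for arbitrary sequences $(h_n)$ and $(\varphi_n)$,*
$$
\beta_n=\Phi\big(\sigma(B_n,t_n)-z_\alpha\big)+o(1)\qquad\text{and}\qquad\beta_n^{\mathrm G}=\beta_n+o(1).
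$$

The optimality statements of PRV are relative to the class of sign tests. The second identity removes this restriction in high dimensions. For $\varphi=\pi/2$ and $p/n\to c$, we recover the unspecified-scale envelope of Onatski, Moreira and Hallin (2013), which therefore also holds for signs and for arbitrary $p/n$.

The theorem also locates the critical spike size. Maximizing $a\kappa=a(h-a)/(1+a)$ over $a\in[0,h]$ gives
$$
\max_\varphi B_n=n\big(\sqrt{1+h}-1\big)^2/\sqrt q.
$$
If this converges to $b<\infty$, then $t_n\le nh^2/q=O(q^{-1/2}+n^{-1})$, and consequently
$$
\sup_\varphi\beta_n\to\Phi(b/\sqrt2-z_\alpha).\tag{2.4}
$$
The critical order of $h$ is thus $\max(p^{1/4}/\sqrt n,\sqrt p/n)$. This is of smaller order than $\sqrt{p/n}$, the threshold at which the leading sample eigenvector becomes informative (see Paul, 2007, for $p/n\to c$).

## 3. A sign test with finite-sample validity

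The PRV test uses Tyler's estimator of shape, which does not exist for $p>n$. The most powerful tests derived from (2.3) depend on the alternative and are calibrated under a single spike. We now construct a test with neither drawback.

For $\rho>0$, let
$$
W_i(\rho)=\psi(Y_i/\rho)\,S_i,\qquad \psi(x)=\frac{x}{1+x^2}.
$$
For $\rho^2=1+h_0$, we have $W_i(\rho)=\tilde U_{i1}\tilde U_{i\perp}$, and $p(p+2)\|\sum_iW_i(\rho)\|^2/n$ is the infeasible optimal statistic of PRV. We estimate $\rho$ by
$$
\hat\rho_n=\exp\big(\lfloor\sqrt n\,\ell_n\rfloor/\sqrt n\big),\qquad
\ell_n=\frac1n\sum_{i=1}^n\log|Y_i|+\frac12\big(\mathrm E\log\chi_q^2-\mathrm E\log\chi_1^2\big).
$$
The rounding is Le Cam's discretization device. Define
$$
\pi_n(\rho)=2^{-n}\,\#\Big\{\varepsilon\in\{-1,1\}^n:\ \Big\|\sum_i\varepsilon_iW_i(\rho)\Big\|\ge\Big\|\sum_iW_i(\rho)\Big\|\Big\}.
$$
The proposed test $\phi_n$ rejects $\mathcal H_0$ when $\pi_n(\hat\rho_n)\le\alpha$. It is invariant under the orthogonal transformations fixing $\theta_0$.

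**Theorem 3.1.** *For every $n$, every $p\ge2$ and every positive definite $V$ having $\theta_0$ as an eigenvector, $\mathrm E_{\mathrm P_V}[\phi_n]\le\alpha$.*

No matrix has to be estimated or inverted. In practice, $\pi_n$ is evaluated by sampling sign vectors, at a cost of $O(np)$ operations each.

## 4. Asymptotic properties of the test

We begin with general spectra. Every positive definite matrix can be written uniquely as
$$
V(\lambda,\mu,\Omega)=\begin{pmatrix}\lambda&\sqrt\lambda\,\mu'\\ \sqrt\lambda\,\mu&\Omega+\mu\mu'\end{pmatrix},
$$
with $\lambda>0$, $\mu\in\mathbb R^q$ and $\Omega$ positive definite. The vector $\theta_0$ is an eigenvector if and only if $\mu=0$. It is the leading one if, in addition, $\lambda>\|\Omega\|$. We measure departures from $\mu=0$ by the scale-free quantity
$$
b_n=\frac{n\|\mu\|^2}{\|\Omega\|_F}=\frac{n\|V\theta_0-\lambda\theta_0\|^2}{\lambda\|\Omega\|_F}.
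$$

**Theorem 4.1.** *Let $(\lambda_n)$ be any positive sequence, and assume that $\|\Omega_n\|/\|\Omega_n\|_F\to0$.*

*(i) For every sequence $(\mu_n)$, the rejection probability of $\phi_n$ under $\mathrm P_{V(\lambda_n,\mu_n,\Omega_n)}$ is $\Phi(b_n/\sqrt2-z_\alpha)+o(1)$.*

*(ii) Let $b\in(0,\infty)$, and let $\phi_n^*$ be any tests based on $X_1,\dots,X_n$ with asymptotic level $\alpha$ under $\mathrm G_{V(\lambda_n,0,\Omega_n)}$. Then*
$$
\limsup_{n\to\infty}\ \inf_{\mu:\ n\|\mu\|^2=b\|\Omega_n\|_F}\ \mathrm E_{\mathrm G_{V(\lambda_n,\mu,\Omega_n)}}[\phi_n^*]\le\Phi(b/\sqrt2-z_\alpha).
$$

Thus $\phi_n$ is asymptotically minimax with the exact constant, even among tests that observe Gaussian radii and know $\lambda_n$ and $\Omega_n$. The assumption involves neither the eigengap, nor the smallest eigenvalue, nor $p/n$.

We now return to single spikes and include bounded dimensions. Let $\Psi_q(\nu)$ be the power of the level-$\alpha$ chi-square test with $q$ degrees of freedom at non-centrality $\nu$.

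**Theorem 4.2.** *Let $(p_n)$ be any sequence with $p_n\ge2$. If $B_n$ and $t_n$ are bounded, then the power of $\phi_n$ under $\mathrm P_{V_1(v)}$ is*
$$
\Psi_q\Big(\frac p{p+2}\,na\kappa\Big)+o(1).
$$
*Moreover, the power of $\phi_n$ is $\beta_n+o(1)$ in each of the following cases:*

*(a) $t_n\to0$ and $B_n$ is bounded;*

*(b) $t_n\to0$ and $p\to\infty$;*

*(c) $\tan^2\varphi_n=o(\sqrt p)$ and $p\to\infty$, with $(h_n)$ arbitrary.*

For fixed $p$, the test has the same local powers as the PRV test. Case (b) covers every angle at the critical spike size in (2.4). Case (c) shows that, in high dimensions, $\phi_n$ can fall below the envelope only if $|\theta'\theta_0|$ is of order at most $p^{-1/4}$.

## 5. Conclusions and final comments

For $p\to\infty$, Theorems 2.1 and 2.2 settle the first-order asymptotics of the single-spike problem. The test $\phi_n$ combines finite-sample validity with optimality outside a narrow set of almost orthogonal alternatives. Inside that set, when $t_n$ is bounded, its loss is explicit: $\sigma(B_n,t_n)$ is replaced by $B_n/\sqrt2$.

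Some limitations remain. The center is assumed known, and estimating it need not be harmless when $p$ is large. Like the PRV test, $\phi_n$ does not detect alternatives under which $\theta_0$ is a non-leading eigenvector. It remains valid when a few eigenvalues dominate $\|\Omega\|_F$, but Theorem 4.1 does not cover that case. We also make no optimality claim in the critical regime with fixed $p$. Finally, the power results are asymptotic, and we have not studied their finite-sample accuracy numerically.

## Appendix A: Proofs of Theorems 2.1–2.2

In the proofs, $c$ and $C$ are positive constants that do not depend on $n$. We pass to subsequences whenever convenient.

We first recall some facts on Gaussian polynomials. Let $Z$ be standard Gaussian in a Euclidean space $\mathcal E$. For $f\in\mathcal E^{\otimes m}$, the Wick polynomial is $I(f)(z)=\mathrm E\langle f,(z+\mathrm iZ)^{\otimes m}\rangle$. It is unchanged by symmetrizing $f$, and $\mathrm E[I(f)(Z)^2]\le m!\|f\|^2$, where $\|f\|$ is the Euclidean norm. If $f$ vanishes whenever two of its $m$ indices coincide, then $I(f)(z)=\langle f,z^{\otimes m}\rangle$.

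Splitting the $m$ factors into two non-empty groups turns $f$ into a matrix $F$, called a *flattening*. Let $\|f\|_*$ be the largest operator norm of a flattening. Then $\|f\|_*\le\|f\|$, and symmetrization increases neither norm.

We use the following theorem of Nualart and Peccati (2005) and Peccati and Tudor (2005). Consider finitely many sequences of Wick polynomials of fixed degrees at least two, with symmetric kernels, whose covariance matrix tends to the identity. If $\|F'F\|_F\to0$ for every flattening of every kernel (these are the norms of the contractions), then the joint limit law is standard normal.

**Lemma A.1.** *Let $Z$ be standard Gaussian in $\mathcal E_n$. Let $M,\tilde M$ be i.i.d. random vectors in $\mathcal E_n$, independent of $Z$, such that each moment of $\langle M,\tilde M\rangle$ is bounded in $n$. For $k\ge1$, let $f_{nk}\in\mathcal E_n^{\otimes m_k}$, $m_k\ge2$, have norm bounded in $n$, and put $T_{nk}=I(f_{nk})$. Assume that*

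*(a) $\|f_{nk}\|_*\to0$ and $\mathrm E[T_{nk}(Z)T_{nl}(Z)]\to\delta_{kl}$;*

*(b) $\langle f_{nk},M^{\otimes m_k}\rangle$ converges in probability to a constant $\gamma_k$;*

*(c) $\mathrm E\exp\langle M,\tilde M\rangle\to\exp(\sum_k\gamma_k^2)<\infty$.*

*Then the $T_{nk}(Z)$ are asymptotically independent standard normal. For all $K$ and $\epsilon>0$, the likelihood ratio $L$ of $Z+M$ with respect to $Z$ satisfies*
$$
\limsup_n\mathrm P\Big[\big|L(Z)-e^{\sum_{k\le K}(\gamma_kT_{nk}(Z)-\gamma_k^2/2)}\big|>\epsilon\Big]\le\epsilon^{-2}\Big(e^{\sum_k\gamma_k^2}-e^{\sum_{k\le K}\gamma_k^2}\Big).
$$

**Proof.** We may take the kernels symmetric. Since $\|F'F\|_F\le\|f\|_*\|f\|$, the first claim follows from the theorem above.

Fix $f=f_{nk}$ and $m=m_k$, and let $F_r:\mathcal E_n^{\otimes r}\to\mathcal E_n^{\otimes(m-r)}$ be the corresponding flattening. The binomial formula gives
$$
I(f)(Z+M)=I(f)(Z)+\langle f,M^{\otimes m}\rangle+\sum_{r=1}^{m-1}\binom mrI(F_rM^{\otimes r})(Z).
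$$
The last sum tends to zero in $L^2$ because, by the Cauchy–Schwarz inequality,
$$
\mathrm E\|F_rM^{\otimes r}\|^2=\langle F_r'F_r,\mathrm EM^{\otimes2r}\rangle\le\|F_r'F_r\|_F\big(\mathrm E\langle M,\tilde M\rangle^{2r}\big)^{1/2}.\tag{A.1}
$$
Hence $T=(T_{n1},\dots,T_{nK})$, evaluated at $Z+M$, converges in law to $\mathcal N(\gamma,I_K)$, where $\gamma=(\gamma_1,\dots,\gamma_K)'$.

Let $e(x)=\exp(\gamma'x-\|\gamma\|^2/2)$, $e_R=\min(e,R)$ and $N\sim\mathcal N(0,I_K)$. We have $\mathrm EL(Z)^2=\mathrm E\exp\langle M,\tilde M\rangle$ and $\mathrm E[L(Z)e_R(T(Z))]=\mathrm Ee_R(T(Z+M))$. Therefore
$$
\mathrm E\big[(L(Z)-e_R(T(Z)))^2\big]\to e^{\sum_k\gamma_k^2}-2\mathrm E[e(N)e_R(N)]+\mathrm E[e_R(N)^2].
$$
As $R\to\infty$, this limit tends to $e^{\sum_k\gamma_k^2}-e^{\|\gamma\|^2}$, while $\limsup_n\mathrm P[e(T(Z))>R]\le1/R$. Markov's inequality concludes the proof. $\square$

Let $L_n$ be the likelihood ratio of $\mathrm Q_n^{\mathrm G}=\int\mathrm G_{V_1(v)}\,dv$ with respect to $\mathrm G_{V_0}$. Let $\log J_n$ be the right-hand side of (2.3) without its remainder, and put
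$$
R_n=(2np)^{-1/2}\sum_{i=1}^n(X_i'V_0^{-1}X_i-p).
$$
Under $\mathrm G_{V_0}$, the statistic $R_n$ is independent of the signs.

**Lemma A.2.** *Under the assumptions of Theorem 2.1(ii) and under $\mathrm G_{V_0}$, the statistics $R_n,A_n,\mathcal P_{nk},\mathcal C_{nk}$ are asymptotically independent standard normal. If $K_n\to\infty$ slowly enough, then $\log J_n$ converges in law to $\mathcal N(-s^2/2,s^2)$ and*
$$
\log L_n=\sqrt{t/2}\,R_n-t/4+\log J_n+o_{\mathrm P}(1).\tag{A.2}
$$

**Proof.** *Step 1: conditioning.* Write $X_i=(\sqrt{1+h_0}\,y_i,Z_i')'$. Under $\mathrm G_{V_0}$, the vector $y\in\mathbb R^n$ and the matrix $Z\in\mathbb R^{n\times q}$ have independent standard normal entries. Under $\mathrm Q_n^{\mathrm G}$, the $y_i$ are i.i.d. $\mathcal N(0,e^{D_n/\sqrt n})$. The log-likelihood ratio of $y$ is therefore
$$
DA_n^\circ/\sqrt2-D^2/4+o_{\mathrm P}(1),\qquad A_n^\circ=(\|y\|^2-n)/\sqrt{2n}.\tag{A.3}
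$$
By (2.1), given $y$, the matrix $Z$ is distributed under $\mathrm Q_n^{\mathrm G}$ as a standard Gaussian matrix plus the independent signal
$$
M=wv',\qquad w=\sqrt{a\kappa}\,e^{-D_n/(2\sqrt n)}\,y+\sqrt\kappa\,g,
$$
where $g\sim\mathcal N(0,I_n)$ is independent of the uniform vector $v$.

Fix a sequence of values of $y$ with $|\|y\|^2/n-1|\le n^{-1/4}$ and $\sum y_i^4\le n^{3/2}$. These conditions hold with probability tending to one. Put $u=y/\|y\|$ and $g_\perp=g-(u'g)u$. We condition $g$ on the event
$$
|u'g|\le n^{1/8},\qquad \big|\|g_\perp\|^2/n-1\big|\le n^{-1/4}.
$$
Its probability tends to one, so the conditional likelihood ratio changes by $o(1)$ in $L^1$. Since $\kappa/\sqrt q=\sqrt{t_n/n}$, we have, uniformly on this event,
$$
\frac{u'w}{q^{1/4}}\to\sqrt B,\qquad\frac{\kappa\|g_\perp\|^2}{\sqrt{nq}}\to\sqrt t,\qquad\frac{\|w\|^2}{\sqrt{nq}}\to\sqrt t.\tag{A.4}
$$

*Step 2: the overlap.* The direction of $g_\perp$ remains uniform in $u^\perp$ and independent of $(u'g,\|g_\perp\|)$. Hence
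$$
\langle M,\tilde M\rangle=\zeta_1\big(B^*+\sqrt{t^*}\,\zeta_2\big),
$$
where $\zeta_1$, $\zeta_2$ and $(B^*,t^*)$ are independent, and $(B^*,t^*)\to(B,t)$ uniformly. Each $\zeta_j$ is $\sqrt d$ times a coordinate of a uniform point of $\mathcal S^{d-1}$, with $d=q$ and $d=n-1$, respectively.

The $\zeta_j$ are symmetric and asymptotically standard normal, and their even moments are at most the Gaussian ones. So $\mathrm Ee^{x\zeta_j}\le e^{x^2/2}$ for all $x$, and $\mathrm Ee^{x\zeta_j^2/2}\le(1-x)^{-1/2}$ for $0\le x<1$. Choose $r>1$ with $r^2t<1$. Then
$$
\mathrm Ee^{\pm r\langle M,\tilde M\rangle}\le\mathrm E\exp\big(r|B^*\zeta_1|+r^2t^*\zeta_1^2/2\big)=O(1).
$$
All moments of the overlap are thus bounded. By uniform integrability, with $N_1,N_2$ independent standard normal,
$$
\mathrm Ee^{\langle M,\tilde M\rangle}\to\mathrm Ee^{N_1(B+\sqrt tN_2)}=(1-t)^{-1/2}\exp\Big(\frac{B^2}{2(1-t)}\Big).\tag{A.5}
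$$

*Step 3: the kernels.* We apply Lemma A.1 in $\mathcal E_n=\mathbb R^n\otimes\mathbb R^q$ to $\mathcal P_k(u,Z)$, to $\mathcal C_k(Z)$, and to the Wick polynomial $\mathcal C_1(Z)=(\|Z\|_F^2-nq)/\sqrt{2nq}$.

View each monomial as a set of edges $(i,j)$ of the complete bipartite graph. Each path occurs twice in $\mathcal P_k$, each cycle occurs $2k$ times in $\mathcal C_k$, and distinct edge sets give orthogonal monomials. These monomials are also orthogonal to $\mathcal C_1$.

Let $f$ be the unsymmetrized kernel read off from the defining sum, and let $\bar f$ be the kernel obtained by dropping the distinctness constraints. For $\mathcal C_1$, take $f=\bar f=(2nq)^{-1/2}\sum_{i,j}e_{ij}\otimes e_{ij}$. A union bound over coinciding indices gives
$$
\|f-\bar f\|^2\le C_k\Big(\frac1n+\frac1q+\sum_iu_i^4\Big)\to0.\tag{A.6}
$$
Since $\|\bar f\|^2$ is $1/2$ for paths and $1/(2k)$ for cycles, the covariance condition in (a) follows.

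Up to a constant and a reordering, $\bar f$ is a tensor product of *links* $n^{-1/2}\sum_ie_i\otimes e_i$ and $q^{-1/2}\sum_je_j\otimes e_j$, and, for paths, of two copies of $u$. Each link joins two consecutive edges. A flattening is then, up to that constant, a Kronecker product of unit vectors and of one matrix $n^{-1/2}I_n$ or $q^{-1/2}I_q$ for each link that it cuts. Paths and cycles are connected, so at least one link is cut. Hence $\|\bar f\|_*\le\min(n,q)^{-1/2}$, and (A.6) completes the proof of (a).

As in (A.1),
$$
\mathrm E\langle f-\bar f,M^{\otimes2k}\rangle^2\le\|f-\bar f\|^2\big(\mathrm E\langle M,\tilde M\rangle^{4k}\big)^{1/2}\to0.
$$
By (A.4), the values of $\langle\bar f,M^{\otimes2k}\rangle$ for paths and cycles are, respectively,
$$
\frac{(u'w)^2\|w\|^{2k-2}}{\sqrt{2n^{k-1}q^k}}\to\frac{Bt^{(k-1)/2}}{\sqrt2},\qquad\frac{\|w\|^{2k}}{\sqrt{2k\,n^kq^k}}\to\frac{t^{k/2}}{\sqrt{2k}}\qquad(k\ge1).
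$$
This proves (b). The squares of these limits sum to $B^2/(2(1-t))-\frac12\log(1-t)$, so (A.5) is (c).

The limits and the bound in Lemma A.1 do not depend on the chosen sequence of values of $y$. They therefore hold unconditionally, and the polynomials are asymptotically independent of $A_n^\circ$.

*Step 4: passing to signs.* Let $r_i=q/\|Z_i\|^2$ and $y_i^*=\sqrt{r_i}\,y_i$. Then $\sqrt q\,S_i=\sqrt{r_i}\,Z_i$ and $Y/\|Y\|=y^*/\|y^*\|$. Moreover, $r_i\to1$ in every $L^m$, so both $\|y\|^2/n$ and $\|y^*\|^2/n$ tend to one in probability.

Each monomial of $\mathcal P_k(y^*/\sqrt n,\sqrt q\,S)$ is the corresponding monomial of $\mathcal P_k(y/\sqrt n,Z)$ multiplied by $\prod r_i$, the product being over the rows that it visits. Terms with different edge sets remain orthogonal, because changing the sign of one $Z_{ij}$ changes no $r_i$. By Hölder's inequality, the $L^2$ distance between the two polynomials is at most $C_k\|r_1\cdots r_{k+1}-1\|_{L^4}\to0$. Thus $\mathcal P_{nk}=\mathcal P_k(u,Z)+o_{\mathrm P}(1)$. The same argument gives $\mathcal C_{nk}=\mathcal C_k(Z)+o_{\mathrm P}(1)$ for $k\ge2$.

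Next, the variables $p\tilde U_{i1}^2-y_i^2$ are i.i.d., centered, with variance $6/(p+2)$, so $A_n=A_n^\circ+o_{\mathrm P}(1)$. Also, $R_n=\mathcal C_1(Z)+o_{\mathrm P}(1)$. Combine these relations with (A.3) and Lemma A.1 for each fixed $K$. A diagonal argument then gives the result for slowly diverging $K_n$. $\square$

**Proof of Theorem 2.1.** (i) By (2.1), $V_0^{-1/2}V_1(v)V_0^{-1/2}=I_p+H/\sqrt n$, where $H\to H_v$ uniformly in $v$. The angular Gaussian density relative to the uniform law is $(\det V)^{-1/2}(u'V^{-1}u)^{-p/2}$. An observation with $\tilde U_i=u$ therefore contributes
$$
\frac{p\,u'Hu-\operatorname{tr}H}{2\sqrt n}+\frac{\operatorname{tr}(H^2)-2p\,u'H^2u+p(u'Hu)^2}{4n}+O(n^{-3/2})
$$
to the log-likelihood ratio, uniformly in $u$ and $v$. The $\tilde U_i$ are uniform under $\mathrm P_{V_0}$. For uniform $u$, we have $\mathrm E[u'H^2u]=\operatorname{tr}(H^2)/p$ and $\mathrm E(u'Hu)^2=(2\operatorname{tr}(H^2)+(\operatorname{tr}H)^2)/(p(p+2))$. The claim follows from the law of large numbers for the second and fourth moments of the $\tilde U_i$.

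(ii) Put $E_n=\exp(\sqrt{t/2}\,R_n-t/4)$. This variable is independent of the signs, and the chi-square moment generating function gives $\mathrm E[E_n]\to1$. Let $J_n^*=\min(J_n,j_n)$, where $j_n\to\infty$ so slowly that $\mathrm E[J_n^*]\to1$.

By Lemma A.2, $L_n-E_nJ_n^*=o_{\mathrm P}(1)$. Both $L_n$ and $E_nJ_n^*$ are non-negative, have means tending to one, and converge in law to a variable with mean one. They are therefore uniformly integrable, and their difference tends to zero in $L^1$. Conditioning on the signs yields
$$
e^{\Lambda_n}=\mathrm E[L_n\mid U_1,\dots,U_n]=\mathrm E[E_n]J_n^*+o_{\mathrm P}(1)=J_n+o_{\mathrm P}(1).
$$
Since $\log J_n$ is tight, (2.3) follows. Le Cam's first lemma gives contiguity.

(iii) It suffices to construct, for each $\alpha$, tests with asymptotic level $\alpha$ whose power under $\mathrm Q_n$ tends to one. Put $\bar\kappa=(1+a)\kappa$ and $\bar t_n=n\bar\kappa^2/q$, so that $\sqrt{\bar t_n}=\sqrt{t_n}+B_n/\sqrt n$.

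Under $\mathrm G_{V_1(v)}$, the last $q$ coordinates of $X_i$ can be written as $Z_i=(I_q+\bar\kappa vv')^{1/2}G_i$, with $G_i$ standard Gaussian. With $x_i=(v'G_i)^2/\|G_i\|^2$,
$$
\|Z_i\|^2=(1+\bar\kappa x_i)\|G_i\|^2,\qquad(v'S_i)^2=\frac{(1+\bar\kappa)x_i}{1+\bar\kappa x_i}.\tag{A.7}
$$
Here $\mathrm Ex_i=1/q$, $\mathrm Ex_i^2\le3/q^2$, the variable $qx_i$ is asymptotically $\chi_1^2$, and $\|G_i\|$ is independent of $S_i$. Along a subsequence, one of the following four cases occurs.

*Case 1: $t<1$ and $B=\infty$.* By (2.1),
$$
V_1(v)=V\big(1+a,\sqrt{a\kappa}\,v,I_q+\kappa vv'\big).\tag{A.8}
$$
Since $\kappa=o(\sqrt q)$, Theorem 4.1(i) applies with $b_n=B_n(1+o(1))$. So $\phi_n$ is consistent, and it has level $\alpha$ by Theorem 3.1. The proofs of these two theorems do not use Appendix A.

*Case 2: $\bar t_n\to\bar t\in[1,\infty)$.* Consider first the Gaussian problem based on $Z$ alone, and fix $t'<1$. Adding independent Gaussian noise and rescaling preserves the null law and reduces the spike from $\bar\kappa$ to $\sqrt{t'q/n}$. By Lemma A.2 with $a=h_0=0$, the resulting log-likelihood ratio is asymptotically $\mathcal N(-s'^2/2,s'^2)$, where $s'^2=-\frac12\log(1-t')$. Letting $t'\uparrow1$ shows that the two original laws of $Z$ are asymptotically singular. So there are sets $\mathcal A_n$ whose probability tends to zero under the null and to one under $\mathrm Q_n^{\mathrm G}$.

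Now form $Z^*$ by multiplying each $S_i$ by an independent $\chi_q$ variable. Under the null, $Z^*$ is standard Gaussian. Under the alternative, given $v$, (A.7) shows that the Kullback–Leibler divergence of the law of $Z^*$ with respect to that of $Z$ is
$$
\frac{nq}2\,\mathrm E\Big[\frac1{1+\bar\kappa x_1}-1+\log(1+\bar\kappa x_1)\Big]\le\frac{nq\bar\kappa^2}4\,\mathrm Ex_1^2\le\frac{3\bar t_n}4.
$$
By convexity, the same bound holds after averaging over $v$. The data processing inequality then gives, under the alternative,
$$
\mathrm P[Z^*\notin\mathcal A_n]\le\frac{3\bar t_n/4+\log2}{-\log\mathrm Q_n^{\mathrm G}[Z\notin\mathcal A_n]}\to0.
$$
We reject when $Z^*\in\mathcal A_n$.

*Case 3: $\bar t_n\to\infty$.* By (A.7),
$$
d:=\mathrm E(v'S_1)^2-\frac1q=\mathrm E\frac{\bar\kappa x_1(1-x_1)}{1+\bar\kappa x_1}\ge\frac{c\bar\kappa}{q+\bar\kappa}.
$$
Hence $nqd^2\to\infty$, and $\mathrm E(v'S_1)^4\le\min(1,3(1+\bar\kappa)^2/q^2)\le C(d+1/q)^2$.

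Let $T$ be the U-statistic with kernel $k(S_1,S_2)=(S_1'S_2)^2-1/q$. Rotational symmetry about $v$ gives
$$
\mathrm E[k\mid S_1]=\frac{qd}{q-1}\Big((v'S_1)^2-\frac1q\Big),\qquad\mathrm E(S_1'S_2)^4\le8\big(\mathrm E(v'S_1)^4\big)^2+\frac{24}{(q-1)^2}.
$$
Thus $\mathrm ET\ge d^2$, and
$$
\operatorname{Var}T\le C\Big(\frac{d^2(d+1/q)^2}n+\frac{(d+1/q)^4}{n^2}+\frac1{n^2q^2}\Big)=o(d^4).
$$
Under the null, $T$ has mean zero and variance $O(n^{-2}q^{-2})=o(d^4)$. We reject when $T>d^2/2$.

*Case 4: $t<1$, $B<\infty$ and $|D|=\infty$.* The mean of $2\ell_n$ is $\log(1+h_0)$ under the null. By (A.7), it is $\log(1+a)-\mathrm E\log(1+\bar\kappa x_1)$ under the alternative, and the last expectation lies between $0$ and $\bar\kappa/q=o(n^{-1/2})$. The variance of $\ell_n$ is $O(1/n)$ under both hypotheses, by Lemma C.1 below. Chebyshev's inequality shows that $\ell_n$ separates them. $\square$

**Proof of Theorem 2.2.** The function $\Phi(\sigma(B,t)-z_\alpha)$ is continuous on $[0,\infty]^2$, so we may assume that $(B_n,t_n)\to(B,t)$. By group averaging, it suffices to consider powers under the mixtures.

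If $B=\infty$ or $t\ge1$, we use the tests of Cases 1–3. The first has level $\alpha$ for every $h_0$. The other two depend on the data only through $S$, whose null law does not involve $h_0$. Hence $\beta_n\to1$.

Otherwise, take $h_0=a+1/n$, so that $D=0$, and write $\sigma=\sigma(B,t)$. Then $J_n$ is a function of $(Y/\|Y\|,S)$, whose null law is the same for all spike sizes. If $\sigma>0$, reject when $J_n$ exceeds its exact null quantile of order $1-\alpha$. By Le Cam's third lemma, the power tends to $\Phi(\sigma-z_\alpha)$. If $\sigma=0$, use the constant test. In both cases, $\liminf\beta_n\ge\Phi(\sigma-z_\alpha)$.

For the upper bound, let $c_n=1+\sqrt{t/(np)}$. A Taylor expansion gives, under $\mathrm G_{V_0}$,
$$
\log(d\mathrm G_{c_nV_0}/d\mathrm G_{V_0})=\sqrt{t/2}\,R_n-t/4+o_{\mathrm P}(1).
$$
Subtracting this from (A.2) yields $\log(d\mathrm Q_n^{\mathrm G}/d\mathrm G_{c_nV_0})=\log J_n+o_{\mathrm P}(1)$. By contiguity, this also holds under $\mathrm G_{c_nV_0}$, where $J_n$ has the same law as under $\mathrm G_{V_0}$. The Neyman–Pearson lemma gives $\limsup\beta_n^{\mathrm G}\le\Phi(\sigma-z_\alpha)$. Since $\beta_n\le\beta_n^{\mathrm G}$, the proof is complete. $\square$

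## Appendix B: Proof of Theorem 3.1

If $\theta_0$ is an eigenvector of $V$, then $\mathrm P_V$ is invariant under the group of $2^n$ transformations $(Y_i,S_i)_{i\le n}\mapsto(\varepsilon_iY_i,S_i)_{i\le n}$. These leave $\hat\rho_n$ unchanged and send $W_i(\hat\rho_n)$ to $\varepsilon_iW_i(\hat\rho_n)$. Given its orbit, the sample is uniformly distributed over that orbit. Also, $\pi_n(\hat\rho_n)$ is the proportion of points of the orbit at which $\|\sum_iW_i(\hat\rho_n)\|$ is at least its observed value. This proportion is at most $\alpha$ for at most $\alpha2^n$ points of the orbit. $\square$

## Appendix C: Proofs of Theorems 4.1–4.2

We generate the signs under $V(\lambda,\mu,\Omega)$ from
$$
X_i=(\sqrt\lambda\,y_i,Z_i')',\qquad Z_i=y_i\mu+\eta_i,
$$
with independent $y_i\sim\mathcal N(0,1)$ and $\eta_i\sim\mathcal N(0,\Omega)$. Put $\Gamma=\Omega+\mu\mu'$. Let $\varepsilon,\tilde\varepsilon$ be independent uniform sign vectors, independent of the data, and let $\mathbf 1=(1,\dots,1)$. Call a deterministic sequence $(\rho_n)$ *admissible* if $\log\rho_n=\mathrm E\ell_n+O(n^{-1/2})$.

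**Lemma C.1.** *(i) With absolute constants, $\operatorname{Var}\ell_n\le C/n$ and $|2\mathrm E\ell_n-\log(\lambda q/\operatorname{tr}\Gamma)|\le C$.*

*(ii) If random variables $r_n(\rho)$ satisfy $r_n(\rho_n)=o_{\mathrm P}(1)$ for every admissible sequence, then $r_n(\hat\rho_n)=o_{\mathrm P}(1)$.*

*(iii) (Hoeffding, 1952.) Let $F_n(\varepsilon)$ be a function of $\varepsilon$ and the data. If $(F_n(\varepsilon),F_n(\tilde\varepsilon))$ converges in law to two independent variables with continuous distribution function $H$, then*
$$
\mathrm P[F_n(\varepsilon)\ge F_n(\mathbf 1)\mid\text{data}]=1-H(F_n(\mathbf 1))+o_{\mathrm P}(1).
$$

**Proof.** (i) The variable $R=\|Z_1\|^2/\operatorname{tr}\Gamma$ is a convex combination of $\chi_1^2$ variables. So $\mathrm ER=1$ and, by convexity, $\mathrm ER^{-1/4}\le\mathrm E(\chi_1^2)^{-1/4}<\infty$. Hence $\mathrm E\log^2R\le C$. The same bound holds for $\chi_q^2/q$. Since $Y_1=\sqrt\lambda\,y_1/\|Z_1\|$, both claims follow.

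(ii) By (i), with probability arbitrarily close to one, $\hat\rho_n$ equals the $n$th term of one of a bounded number of admissible sequences. Apply a union bound.

(iii) At each $x$, the conditional distribution function of $F_n(\varepsilon)$ has mean tending to $H(x)$ and second moment tending to $H(x)^2$. It thus converges to $H(x)$ in probability. The convergence is uniform because $H$ is continuous. $\square$

For $\tau>0$, put
$$
w_i=\frac{\operatorname{tr}\Gamma}{\tau y_i^2+\|Z_i\|^2},\qquad\xi_i=w_iy_iZ_i.
$$

**Lemma C.2.** *(i) For each integer $k\ge1$, if $\|\Omega\|/\operatorname{tr}\Omega\le1/(4k)$, then $\mathrm E(\operatorname{tr}\Omega/\|Z_1\|^2)^k\le C_k$.*

*(ii) We have $\mathrm E\xi_1=A\mu$, where $A$ is a symmetric matrix whose eigenvalues lie between $\operatorname{tr}\Gamma/(\operatorname{tr}\Gamma+3\tau+2\|\Gamma\|)$ and $\mathrm Ew_1$.*

**Proof.** (i) Since $\Gamma\succeq\Omega$ and the logarithm is concave,
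$$
\mathrm Ee^{-s\|Z_1\|^2/\operatorname{tr}\Omega}\le\det(I_q+2s\Omega/\operatorname{tr}\Omega)^{-1/2}\le(1+s/(2k))^{-2k}.
$$
Integrate over $s>0$ against $s^{k-1}/(k-1)!$.

(ii) Let $\Sigma$ be the covariance matrix of $x=(\sqrt\tau\,y_1,Z_1')'$, and put $N_s=I_p+2s\Sigma$. Then
$$
\mathrm E[xx'e^{-s\|x\|^2}]=(\det N_s)^{-1/2}\,\frac{I_p-N_s^{-1}}{2s}.
$$
Let $k_s=(N_s^{-1})_{11}$, so that $(1+2s\tau)^{-1}\le k_s\le1$. The last $q$ entries of the first column of $N_s^{-1}$ are $-2s\sqrt\tau\,k_s(I_q+2s\Gamma)^{-1}\mu$. Integrating over $s$ gives $\mathrm E\xi_1=A\mu$, with
$$
A=\operatorname{tr}\Gamma\int_0^\infty(\det N_s)^{-1/2}k_s(I_q+2s\Gamma)^{-1}\,ds.
$$
The upper bound follows from $\mathrm Ew_1=\operatorname{tr}\Gamma\int_0^\infty(\det N_s)^{-1/2}ds$. The lower bound follows by applying $1+r\le e^r$ to each of the three factors. $\square$

**Proof of Theorem 4.1.** (i) The assumption implies $q\to\infty$ and $\|\Omega\|/\operatorname{tr}\Omega\to0$. We may assume that $b_n\to b\in[0,\infty]$. Fix an admissible sequence and put $\tau=\lambda/\rho_n^2$. By Lemma C.1(i), $\tau=O(\operatorname{tr}\Gamma/q)$. Since $W_i(\rho_n)=\sqrt\tau\,\xi_i/\operatorname{tr}\Gamma$,
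$$
\pi_n(\rho_n)=\mathrm P[F(\varepsilon)\ge F(\mathbf 1)\mid\text{data}],\qquad F(\varepsilon)=\sum_{i\ne j}\varepsilon_i\varepsilon_j\xi_i'\xi_j.
$$
With $m=\mathrm E\xi_1$ and $\Xi=\mathrm E[\xi_1\xi_1']$, we have
$$
F(\mathbf 1)=n(n-1)\|m\|^2+2(n-1)\sum_im'(\xi_i-m)+\sum_{i\ne j}(\xi_i-m)'(\xi_j-m).\tag{C.1}
$$
The last two terms are centered, with variances at most $4n^3\|m\|^2\|\Xi\|$ and $2n^2\|\Xi\|_F^2$. Also, $\mathrm EF(\varepsilon)^2\le2n^2\|\Xi\|_F^2$.

*Case $b<\infty$.* Here $\|\mu\|^2=o(\|\Omega\|_F)$, so $\operatorname{tr}\Gamma\sim\operatorname{tr}\Omega$ and $\|\Gamma\|=o(\operatorname{tr}\Gamma)$. Chebyshev's inequality gives $w_1\to1$ in probability. By Lemma C.2(i), this convergence holds in every $L^k$. Lemma C.2(ii) then gives $\|m\|=(1+o(1))\|\mu\|$.

Write $\xi_i=y_i\eta_i+\delta_i$, where $\delta_i=(w_i-1)y_i\eta_i+w_iy_i^2\mu$, and let $\Delta=\mathrm E[\delta_1\delta_1']$. Hölder's inequality, applied to linear forms in $\delta_1$, gives
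$$
\Delta\preceq o(1)\,\Omega+C\mu\mu'.
$$
So $\|\Delta\|_F$ and $\|\Xi\|\le2\|\Omega\|+2\|\Delta\|$ are both $o(\|\Omega\|_F)$.

Replace $\xi_i$ by $y_i\eta_i$ in $F(\varepsilon)$, and $\xi_i-m$ by $y_i\eta_i$ in the last term of (C.1). Summands indexed by different unordered pairs are uncorrelated. Each replacement therefore has mean squared error at most
$$
Cn^2\big(\operatorname{tr}(\Omega\Delta)+\operatorname{tr}(\Delta^2)\big)=o(n^2\|\Omega\|_F^2).
$$
With $d_n=\sqrt2\,n\|\Omega\|_F$ and $F^\circ(\varepsilon)=d_n^{-1}\sum_{i\ne j}\varepsilon_i\varepsilon_jy_iy_j\eta_i'\eta_j$, we obtain
$$
F(\varepsilon)/d_n=F^\circ(\varepsilon)+o_{\mathrm P}(1),\qquad F(\mathbf 1)/d_n=F^\circ(\mathbf 1)+b/\sqrt2+o_{\mathrm P}(1).
$$

Let $G(\varepsilon)=\sum_i\varepsilon_iy_i\eta_i/\|y\|$. Since $\sum_iy_i^2\|\eta_i\|^2=\|y\|^2\operatorname{tr}\Omega+O_{\mathrm P}(\sqrt n\|\Omega\|_F)$,
$$
F^\circ(\varepsilon)=\frac{\|G(\varepsilon)\|^2-\operatorname{tr}\Omega}{\sqrt2\,\|\Omega\|_F}+o_{\mathrm P}(1).
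$$
Given $(y,\varepsilon,\tilde\varepsilon)$, the vectors $G(\varepsilon)$ and $G(\tilde\varepsilon)$ are jointly Gaussian. Each has covariance $\Omega$, and their cross-covariance is $r\Omega$, where $r=\sum_i\varepsilon_i\tilde\varepsilon_iy_i^2/\|y\|^2=o_{\mathrm P}(1)$. Apply Lyapunov's theorem in an eigenbasis of $\Omega$, using $\|\Omega\|=o(\|\Omega\|_F)$. It shows that $(F^\circ(\varepsilon),F^\circ(\tilde\varepsilon))$ is asymptotically $\mathcal N(0,I_2)$. Likewise, $F^\circ(\mathbf 1)$ is asymptotically $\mathcal N(0,1)$.

Since $F^\circ$ does not depend on $\rho_n$, Lemma C.1(ii)–(iii) gives
$$
\pi_n(\hat\rho_n)=1-\Phi\big(F^\circ(\mathbf 1)+b/\sqrt2\big)+o_{\mathrm P}(1),
$$
which proves the claim.

*Case $b=\infty$.* Lemma C.2(ii) gives $\|m\|\ge c\|\mu\|$. If $\|\mu\|^2\le\operatorname{tr}\Omega$, then $w_1$ has bounded moments by Lemma C.2(i), and Hölder's inequality gives $\Xi\preceq C\Gamma$. If $\|\mu\|^2>\operatorname{tr}\Omega$, then
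$$
\|\xi_1\|\le\frac{2\|\mu\|^2|y_1|}{\|Z_1\|}\le2\|\mu\|\Big(1+\frac{\|\eta_1\|}{\|Z_1\|}\Big),
$$
so $\operatorname{tr}\Xi\le C\|\mu\|^2$ by Lemma C.2(i) and the Cauchy–Schwarz inequality. In both situations,
$$
\|\Xi\|_F\le C(\|\Omega\|_F+\|\mu\|^2)=o(n\|m\|^2).
$$
The bounds following (C.1) now show that $F(\mathbf 1)/(n^2\|m\|^2)\to1$ and $F(\varepsilon)/(n^2\|m\|^2)\to0$ in probability. So $\pi_n(\rho_n)=o_{\mathrm P}(1)$, and Lemma C.1(ii) concludes the proof of (i).

(ii) We use a random-sign prior, as in Ingster and Suslina (2003). Work in a basis where $\Omega=\operatorname{diag}(\omega_1,\dots,\omega_q)$. Take $\mu_j=\pm\omega_j\sqrt{b/(n\|\Omega\|_F)}$, with independent uniform signs, so that $n\|\mu\|^2=b\|\Omega\|_F$.

The law of $y$ does not depend on $\mu$. Under $\mu=0$ and given $y$, the variables $G_j=\sum_iy_iZ_{ij}/(\|y\|\sqrt{\omega_j})$ are i.i.d. standard normal. The likelihood ratio of the mixture is
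$$
\prod_{j=1}^qe^{-s_j^2/2}\cosh(s_jG_j),\qquad s_j^2=\frac{\|y\|^2}n\,\frac{b\,\omega_j}{\|\Omega\|_F}.
$$
Condition on values of $y$ with $\|y\|^2/n\to1$. Then $\sum_js_j^4\to b^2$ and $\max_js_j\to0$.

Write the $j$th factor as $1+e_j$, where $e_j=s_j^2(G_j^2-1)/2+r_j$. The $r_j$ are independent and centered, with variance $\cosh(s_j^2)-1-s_j^4/2=O(s_j^8)$. Hence $\sum_je_j$ is asymptotically $\mathcal N(0,b^2/2)$, while $\sum_je_j^2\to b^2/2$ and $\max_j|e_j|\to0$ in probability. The log-likelihood ratio is therefore asymptotically $\mathcal N(-b^2/4,b^2/2)$. The Neyman–Pearson lemma bounds the average power, hence also the minimum power, by $\Phi(b/\sqrt2-z_\alpha)+o(1)$. $\square$

**Proof of Theorem 4.2.** We may assume that either $p\to\infty$ or $p$ is constant.

Let $p\to\infty$. In every situation covered by the theorem, $\kappa=o(\sqrt q)$; in case (c), this is because $\kappa\le\tan^2\varphi$. By (A.8) and Theorem 4.1(i), the power is $\Phi(B_n/\sqrt2-z_\alpha)+o(1)$. For bounded $B_n$, the normal approximation of the non-central chi-square law turns this into the stated formula. Cases (a) and (b) follow from Theorem 2.2.

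In case (c), if $B_n\to\infty$, then the power and $\beta_n$ both tend to one. If $B_n$ is bounded, then
$$
t_n=\frac{B_n\tan^2\varphi}{(1+a)\sqrt q}\to0,
$$
and case (b) applies.

Now let $p$ be constant and $(B_n,t_n)\to(B,t)$, with finite limits. Take $h_0=a+1/n$ and $\rho_0=\sqrt{1+h_0}$, and work under $\mathrm P_{V_0}$, where $\mathrm E\ell_n=\log\rho_0$. Put
$$
\Delta_n(\varepsilon)=\sqrt{p(p+2)/n}\,\sum_i\varepsilon_iW_i(\rho_0).
$$
By the central limit theorem, $\Delta_n(\mathbf 1)$ is asymptotically $\mathcal N(0,I_q)$, and $(\Delta_n(\varepsilon),\Delta_n(\tilde\varepsilon))$ is asymptotically $\mathcal N(0,I_{2q})$.

For admissible $\rho_n$, the vectors $W_i(\rho_n)-W_i(\rho_0)$ are i.i.d. and centered. Their norm is at most $|\log(\rho_n/\rho_0)|\to0$, because $|x\psi'(x)|\le1$. Replacing $\rho_0$ by $\rho_n$ thus changes $\Delta_n(\mathbf 1)$ and $\Delta_n(\varepsilon)$ by $o_{\mathrm P}(1)$. With $H_q$ the $\chi_q^2$ distribution function, Lemma C.1 gives
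$$
\pi_n(\hat\rho_n)=1-H_q(\|\Delta_n(\mathbf 1)\|^2)+o_{\mathrm P}(1).
$$

The lower left block of $\Upsilon_n$ is $\sqrt{p/(p+2)}\,\Delta_n(\mathbf 1)$, and it is uncorrelated with the diagonal blocks. By Theorem 2.1(i) and Le Cam's first and third lemmas, $\mathrm P_{V_1(v)}$ is contiguous to $\mathrm P_{V_0}$, and under it $\Delta_n(\mathbf 1)$ is asymptotically $\mathcal N(\sqrt\nu\,v,I_q)$, where $\nu=pB\sqrt q/(p+2)$. The limiting power is therefore $\Psi_q(\nu)$.

Finally, if $t=0$, Theorem 2.1(i) gives
$$
e^{\Lambda_n}=\int\exp\big(\sqrt\nu\,v'\Delta_n(\mathbf 1)-\nu/2\big)\,dv+o_{\mathrm P}(1).
$$
The integral is a non-decreasing function of $\|\Delta_n(\mathbf 1)\|$, so the Neyman–Pearson lemma yields $\limsup\beta_n\le\Psi_q(\nu)$. By Theorem 3.1, $\beta_n$ is at least the power of $\phi_n$. This proves case (a). $\square$
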